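\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\mathrm d}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\far}{\PP_{\mathrm{far}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Exponential corrections to the Gibbons--Manton metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
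We study the $L^2$ metric on the moduli space of $\mathrm{SU}(2)$ monopoles of
charge $k$, in the region where the monopole breaks into $k$ distant particles.
There it is exponentially close to the Gibbons--Manton metric, and Fraser and
Tong predicted the leading correction by an instanton calculation. We prove
their prediction for every $k$. In particular, the two metrics differ by a term
of exact order $r\e^{-r}$, where $r$ is the least distance between particles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
Let $\cM_k$ be the moduli space of framed $\mathrm{SU}(2)$ monopoles of charge
$k$ on $\R^3$, with its hyperk\"ahler $L^2$ metric $g$. Atiyah and Hitchin
\cite{AH} found $g$ explicitly for $k=2$.

In one end of $\cM_k$ a monopole consists of $k$ particles, with positions
$x_i\in\R^3$ and phases $\theta_i$, whose distances $r_{ij}=|x_i-x_j|$ are all
large. For this region Gibbons and Manton \cite{GM95} proposed an explicit
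approximation $g^\GM$, which does not depend on the phases. Bielawski
\cite{Bie98} proved that
\begin{equation}\label{eq:bielawski}
 g=g^\GM+O(\e^{-cr}),\qquad r=\min r_{ij},
\end{equation}
for some $c>0$. Other ends of $\cM_k$ are treated in \cite{Bie08,KS}.

The error in \eqref{eq:bielawski} is what allows the particles to exchange
electric charge. In 1997 Fraser and Tong \cite{FT} predicted its leading part,
using the conjectural description of $\cM_k$ by a three-dimensional quantum
gauge theory \cite{CH,DKMTV}. According to this prediction each pair $i,j$
contributes the correction it would have in isolation, of size
$r_{ij}\e^{-r_{ij}}$, multiplied by a factor involving all the other particles:
\begin{equation}\label{eq:W}
 W_{ij}=\prod_{l\ne i,j}\frac{r_{il}+r_{jl}+r_{ij}}{r_{il}+r_{jl}-r_{ij}}.
\end{equation}
(This is the product over roots in \cite[(22)]{FT}, written in terms of
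distances.) For $k\ge3$ the correction is known along some special totally
geodesic submanifolds \cite{Bie96,BS}. As far as we know, neither the prediction
nor the optimal rate in \eqref{eq:bielawski} has been established in general.

Here we prove both. We give an explicit K\"ahler potential for $g-g^\GM$, up to
an error $O(\e^{-\nu r})$ for any $\nu<2$. The estimate is uniform: particles
may be collinear, and the ratios of their distances may be unbounded. We also
bound every Fourier coefficient of $g$ in the phases, and verify the prediction
for pairs which are not the closest. The precise results are
Theorem~\ref{thm:main}, Corollary~\ref{cor:sharp} and
Theorem~\ref{thm:fourier}.

\subsection{The strategy}
Each of the two metrics is encoded by a family of twistor lines, which are
families of rational maps parametrized by a sphere $\PP^1$. The Gibbons--Manton
lines are explicit, but they are singular at the points $a_{ij}\in\PP^1$ which
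represent the directions of $x_i-x_j$. We cover these points by small disks and
treat two regions separately.
\begin{itemize}
\item In the \emph{far} region, away from the $a_{ij}$, we show that the true
twistor line is exponentially close to the model line.
\item In the \emph{near} region, formed by the disks, this is false. There we
describe rational maps by different coordinates, adapted to the pairs whose
directions lie in the disk. Near the boundary of the disk the change of
coordinates differs from an elementary one by a small Hamiltonian displacement,
with an explicit Hamiltonian $H$. As a result the contribution of the disk to
the metric is exact to first order, and is given by the integral of $H$ around
the boundary. The factor \eqref{eq:W} appears as a residue of $H$.
\end{itemize}

Several ingredients come from earlier work. The passage from the twistor space
of $\cM_k$ to the model lines is in \cite{Bie98}. Our near coordinates extend
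the open Toda coordinates on rational maps \cite{Van,FKPRW}. Constructing
twistor lines from a Riemann--Hilbert problem with small jumps follows
\cite{GMN}, and contour formulas for first-order changes of a K\"ahler
potential are found in \cite{APSV}. An exactness identity which trades the
disks where a model fails for their boundaries was used for Hitchin's metric in
\cite{DN}.

\subsection{Outline}
After recalling the twistor description of $g$ in \S\ref{sec:background}, we
state the results in \S\ref{sec:estimate}. The model lines are written down in
\S\ref{sec:model}. The disks and their coordinates occupy
\S\S\ref{sec:disks}--\ref{sec:charts}, and the true twistor lines are
constructed in \S\ref{sec:lines}. The contour formula is derived in
\S\ref{sec:exact}, and \S\ref{sec:final} finishes the proofs.

\subsection{Outlook}
The factor $W_{ij}$ is infinite when a third particle lies between $x_i$ and
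$x_j$. Theorem~\ref{thm:fourier}(i) shows that the corresponding Fourier
coefficient of $g$ stays exponentially small there, but we do not compute it.
It would be interesting to do so, and to compare the answer with the
constrained-instanton formula of \cite{FT}. This requires the second order of
our expansion, as would a test of the higher corrections discussed in
\cite{HP}. One would also like an analogue of Theorem~\ref{thm:main} for the
cluster metrics of \cite{Bie08}.

\section{Background}\label{sec:background}

The facts in this section are the only results about monopoles that we use.

\subsection{Rational maps}
Let $\Rat_k$ be the space of rational functions $p(\eta)/q(\eta)$ with $q$
monic of degree $k$, $\deg p<k$, and $p,q$ coprime. When the roots $\beta_i$ of
$q$ are distinct, such a function is determined by its \emph{poles} $\beta_i$
and its \emph{values} $p_i=p(\beta_i)\in\C^*$. We write $y_i=\log p_i$.
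Donaldson \cite{Don} showed that a splitting $\R^3=\C\times\R$ identifies
$\cM_k$ with $\Rat_k$. We use this complex structure throughout, and denote the
K\"ahler form of $g$ by $\omega$.

\subsection{The twistor space}
We recall the description in \cite[Chapter 5]{AH}; see also
\cite{Hur,HMM,Bie98}. The twistor space $\cZ\to\PP^1$ of $\cM_k$ consists of
two copies of $\C\times\Rat_k$, glued by
\begin{equation}\label{eq:glue}
 \tilde\zeta=\zeta^{-1},\qquad
 \tilde q(\eta/\zeta^2)=\zeta^{-2k}q(\eta),\qquad
 \tilde p(\eta/\zeta^2)\equiv\e^{-\eta/\zeta}p(\eta)\pmod q.
\end{equation}
Thus $\tilde\beta_i=\beta_i/\zeta^2$ and $\tilde y_i=y_i-\beta_i/\zeta$. We
have rescaled $\eta$ to remove the customary factor $2$ from the exponent; this
fixes our unit of length. The real structure sends $(\zeta,\beta_i,p_i)$ to the
point with
\begin{equation}\label{eq:real}
 (\tilde\zeta,\tilde\beta_i,\tilde p_i)
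 =\bigl(-\bar\zeta,\,-\bar\beta_i,\,(-1)^{k-1}/\bar p_i\bigr).
\end{equation}

Each monopole determines a real holomorphic section of $\cZ$, its \emph{twistor
line}. This section depends smoothly on the monopole, and at $\zeta=0$ it is
Donaldson's rational map. With a suitable normalization of $g$, the poles and
values of the twistor lines satisfy
\[
 \sum_i\de y_i(\zeta)\wedge\de\beta_i(\zeta)
 =\Omega-2\I\zeta\,\omega+\zeta^2\bar\Omega,
\]
where $\de$ is the differential on $\cM_k$ and $\Omega$ is the holomorphic
symplectic form. Taking the coefficient of $\zeta$ gives
\begin{equation}\label{eq:lambda}
 \omega=\frac\I2\,\de\lambda,\qquad
 \lambda=\sum_i\bigl(y_i'(0)\,\de\beta_i(0)-\beta_i'(0)\,\de y_i(0)\bigr).
\end{equation}

\subsection{Spectral curves}\label{sec:spectral}
Let $L^s$ be the line bundle on $T\PP^1$ with transition function
$\e^{-s\eta/\zeta}$. A section of $\cZ$ is the same as a curve
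$S=\{q(\zeta,\eta)=0\}$ together with a nowhere vanishing section $p$ of
$L|_S$. Not every real section is a twistor line. We will need two facts.
\begin{enumerate}
\item[(a)] A real section is a twistor line if $S$ has no multiple components
and $H^0(S,L^s(k-2))=0$ for $0<s<1$ \cite{Hit,AH}. The curve $S$ is then the
\emph{spectral curve} of the monopole.
\item[(b)] If $\eta^2=Q(\zeta)$ is the spectral curve of a monopole of charge
$2$, then
\begin{equation}\label{eq:ES}
 \prod_m\bigl(\eta-m\sqrt Q\bigr)=0,\qquad m=-(k-1),-(k-3),\dots,k-1,
\end{equation}
is the spectral curve of a monopole of charge $k$. Its Nahm data are the image
of the charge $2$ data under the irreducible $k$-dimensional representation of
$\mathfrak{su}(2)$ \cite{ES,Bie96}.
\end{enumerate}

\section{Metric estimate}\label{sec:estimate}

\subsection{The Gibbons--Manton metric}
Fix $k\ge2$. Write $x_i=(z_i,t_i)\in\C\times\R$ and $\theta_i\in\R/2\pi\Z$, and
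abbreviate differences by $x_{ij}=x_i-x_j$, and likewise
$z_{ij},t_{ij},\theta_{ij}$. For $0<\kappa<1$ let
\[
 \cU(\kappa,R)=\{(x,\theta): r>R,\ |z_{ij}|>\kappa r_{ij}\text{ for all }i\ne j\}.
\]
The second condition only concerns the choice of complex structure. If $\kappa$
is small in terms of $k$, every configuration satisfies it after a rotation.

The stereographic projection of the direction of $x_{ij}$ is
\[
 a_{ij}=\frac{r_{ij}+t_{ij}}{\bar z_{ij}}=\frac{z_{ij}}{r_{ij}-t_{ij}},
 \qquad a_{ji}=-1/\bar a_{ij}.
\]
Define $\iota:\cU(\kappa,R)\to\cM_k$ by sending $(x,\theta)$ to the rational
map with poles $z_i$ and values $\e^{w_i}$, where
\[
 w_i=t_i+\I\theta_i-\sum_{j\ne i}\log|a_{ij}|.
\]
Put
\[
 V_{ii}=1-\sum_{j\ne i}\frac1{r_{ij}},\qquad V_{ij}=\frac1{r_{ij}},\qquad
 \vartheta_i=\de\theta_i-\sum_{j\ne i}\frac{t_{ij}}{r_{ij}}\,\de\arg z_{ij}.
\]
Then
\begin{equation}\label{eq:dw}
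 \de w_i=\sum_jV_{ij}\,\de t_j+\I\vartheta_i
 +\sum_{j\ne i}\frac{t_{ij}}{r_{ij}}\frac{\de z_{ij}}{z_{ij}},
\end{equation}
so $\iota$ is a local diffeomorphism for large $R$. We use it to regard $g$ as
a metric on $\cU(\kappa,R)$, with holomorphic coordinates $(z_i,w_i)$. The
Gibbons--Manton metric and its K\"ahler form are
\begin{align*}
 g^\GM&=\sum V_{ij}\,\de x_i\cdot\de x_j+\sum(V^{-1})_{ij}\,\vartheta_i\vartheta_j,\\
 \omega^\GM&=\frac\I2\sum V_{ij}\,\de z_i\wedge\de\bar z_j+\sum\de t_i\wedge\vartheta_i.
\end{align*}
Since $g^\GM$ is within $O(1/r)$ of the Euclidean metric in $(x,\theta)$, we
measure and differentiate tensors using these coordinates.

\subsection{The correction terms}
Suppose $i\ne j$ and no other $x_l$ lies on the segment $[x_i,x_j]$. With
$W_{ij}$ as in \eqref{eq:W}, define
\begin{equation}\label{eq:K}
 K_{ij}=-\frac{8r_{ij}^3}{|z_{ij}|^2}\,W_{ij}\,\e^{-r_{ij}+\I\Theta_{ij}},\qquad
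 \Theta_{ij}=\theta_{ij}
 +\sum_{l\ne i,j}\arg\frac{(1+\bar a_{il}a_{jl})^2}{\bar a_{il}a_{jl}}.
\end{equation}
Note that $K_{ji}=\bar K_{ij}$. The other particles enter only through $W_{ij}$
and a shift of the relative phase.

\subsection{The estimate}
Our main result is the following.

\begin{thm}\label{thm:main}
Fix $k$, $\kappa$ and $1<\nu<\mu<2$. There is an $R$ such that, at every point
of $\cU(\kappa,R)$,
\begin{equation}\label{eq:main}
 \omega-\omega^\GM
 =\frac\I2\sum_{i\ne j,\ r_{ij}\le\mu r}\partial\bar\partial K_{ij}
 +O(\e^{-\nu r}).
\end{equation}
The same estimate holds for derivatives of any order, with the set of pairs
held fixed. The implied constants depend only on $k,\kappa,\mu,\nu$ and the
order.
\end{thm}

The terms of the sum are defined, because a pair with a particle between them
has $r_{ij}\ge2r$.

\begin{cor}\label{cor:sharp}
There are $R$ and $C$, depending only on $k$ and $\kappa$, such that on
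$\cU(\kappa,R)$ both $|g-g^\GM|$ and $|\Riem(g)-\Riem(g^\GM)|$ lie between
$C^{-1}r\e^{-r}$ and $Cr\e^{-r}$.
\end{cor}

The contribution of a distant pair is smaller than the error in
\eqref{eq:main}, but it can be isolated by its dependence on the phases. Write
$\omega=\sum_{n\in\Z^k}\omega_n\e^{\I n\cdot\theta}$, where the coefficients of
$\omega_n$ depend only on $x$, and set
\[
 \|n\|_x=\sup\{n\cdot\phi:\phi\in\R^k,\ |\phi_i-\phi_j|\le r_{ij}\}.
\]
By Kantorovich duality this is the least cost of transporting the positive part
of $\sum n_i\delta_{x_i}$ to its negative part. It is infinite unless
$\sum n_i=0$.

\begin{thm}\label{thm:fourier}
\textup{(i)} For every $\eps\in(0,1)$ there are $R$ and $C$ such that
$|\omega_n|\le C\e^{-(1-\eps)\|n\|_x}$ on $\cU(\kappa,R)$ for all $n\ne0$.

\textup{(ii)} Fix a configuration $x^0$ with distinct $z^0_l$, and a pair
$i\ne j$ such that no other $x^0_l$ lies on $[x^0_i,x^0_j]$. There is $c>0$
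such that, along the ray $x=sx^0$ as $s\to\infty$,
\[
 \omega_{e_i-e_j}\,\e^{\I\theta_{ij}}
 =\frac\I2\partial\bar\partial K_{ij}+O(\e^{-(1+c)r_{ij}}).
\]
\end{thm}

As a check on the constant in \eqref{eq:K}, take $k=2$ and restrict to the
surface $z_1=-z_2$, $t_i=\theta_i=0$. To leading order, \eqref{eq:main}
multiplies the metric there by $1-8r\e^{-r}$. This agrees with the expansion of
the Atiyah--Hitchin metric in \cite{GM86}.

\section{Model lines}\label{sec:model}

The \emph{model line} of $(x,\theta)$ is the family of rational maps with poles
and values
\begin{equation}\label{eq:model}
 \eta_i(\zeta)=z_i+2t_i\zeta-\bar z_i\zeta^2,\qquad
 p_i^0(\zeta)=\e^{t_i+\I\theta_i-\bar z_i\zeta}\prod_{j\ne i}\chi_{ij}(\zeta),
\end{equation}
where
\[
 \chi_{ij}(\zeta)=\frac{a_{ij}}{|a_{ij}|}\,\frac{1+\bar a_{ij}\zeta}{a_{ij}-\zeta}
 =\frac1{\chi_{ji}(\zeta)}.
\]
The differences $\eta_{ij}=\eta_i-\eta_j$ satisfy
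\begin{equation}\label{eq:etaij}
 \eta_{ij}(\zeta)=-\bar z_{ij}(\zeta-a_{ij})(\zeta-a_{ji}),\qquad
 t_{ij}-\bar z_{ij}a_{ij}=-r_{ij}.
\end{equation}
So the model line is a section of $\cZ$ away from the set $A=\{a_{ij}\}$. It is
real, because $\chi_{ij}(-1/\bar\zeta)\overline{\chi_{ij}(\zeta)}=-1$. At
$\zeta=0$ it equals $\iota(x,\theta)$, and at $\zeta=\infty$ it has
\begin{equation}\label{eq:infty}
 \tilde\beta_i=-\bar z_i,\qquad\tilde p_i=(-1)^{k-1}\e^{-\bar w_i}.
\end{equation}

Put $y_i^0=\log p_i^0$, and let $\lambda^0$ be the form \eqref{eq:lambda}
computed from the model lines.

\begin{lem}\label{lem:model}
We have $\omega^\GM=\frac\I2\de\lambda^0$.
\end{lem}

\begin{proof}
Here $\eta_i'(0)=2t_i$ and $(y_i^0)'(0)=-\bar z_i+\sum_j2r_{ij}/z_{ij}$.
Therefore
\[
 \de\lambda^0=\sum_i\de z_i\wedge\de\bar z_i
 +2\sum_{i<j}\de r_{ij}\wedge\frac{\de z_{ij}}{z_{ij}}
 +2\sum_i\de w_i\wedge\de t_i.
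\]
Substitute \eqref{eq:dw}. The terms in $\de t_{ij}\wedge\de z_{ij}$ cancel,
leaving $\sum V_{ij}\de z_i\wedge\de\bar z_j+2\I\sum\vartheta_i\wedge\de t_i$.
\end{proof}

\section{Disks and partial orders}\label{sec:disks}

\subsection{Choice of disks}
Fix $\eps\in(0,\frac12)$, and put $C_0=40/\kappa$ and $N=10k^2C_0^2$. Let
$\delta_0>0$ be small in terms of $\kappa$, with $4\delta_0<\eps$, and put
$\delta_1=(N+1)^{-k^2}\delta_0$. From now on constants may depend on
$k,\kappa,\eps,\delta_0$, and $R$ is large in terms of these.

Fix a point of $\cU(\kappa,R)$. The set $A$ lies in
$\kappa/2\le|\zeta|\le2/\kappa$. We can find $\delta\in[\delta_1,\delta_0]$ and
a set of \emph{centers} in $A$, more than $N\delta$ apart, such that every
point of $A$ is within $\delta$ of a center. Indeed, start with
$\delta=\delta_1$ and all of $A$. As long as two centers are within $N\delta$,
discard one and multiply $\delta$ by $N+1$.

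For each center $c$ let $D=\{|\zeta-c|<3\delta\}$, and let
\[
 \far=\{\zeta\in\PP^1:|\zeta-c|>2\delta\text{ for every center }c\}.
\]
Thus $0,\infty\in\far$, and each $D\cap\far$ is an annulus. We also use the
larger set $\PP_*$ of points at distance more than $\delta_2$ from $A$. Here
$\delta_2>0$ is a constant so small that $\PP_*$ contains the closure of $\far$
and its antipodal image, for every choice of disks.

\subsection{Complex parameters}
To estimate derivatives and Fourier coefficients we treat $z_i,\bar
z_i,t_i,\theta_i$ as independent complex variables and continue all formulas
analytically. We let $x$ vary in the complex unit ball about the chosen real
configuration. This moves each $a_{ij}$ by $O(1/r)$, and we keep the disks
fixed. In estimates, $r_{ij}$ and $r$ refer to the real configuration. We allow
any $\theta\in\C^k$ for which
\begin{equation}\label{eq:E}
 E=\max_{i\ne j}\e^{-(1-\eps)r_{ij}}|\e^{\I\theta_{ij}}|
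\end{equation}
is less than a small constant. For real $\theta$ we have $E=\e^{-(1-\eps)r}$.

\subsection{The order attached to a disk}
Fix a disk $D$, and write $i\prec j$ if $a_{ij}\in D$. The vectors with
direction in $D$ form a narrow convex cone, so $\prec$ is a strict partial
order. By \eqref{eq:etaij} and $|a_{ij}-a_{ji}|\ge2$, on $D$ we have
\begin{equation}\label{eq:gap}
 \begin{aligned}
 |\eta_{ij}|&\le C_0\delta r_{ij}&&\text{if $i,j$ are comparable},\\
 |\eta_{ij}|&\ge C_0^{-1}N\delta r_{ij}&&\text{otherwise}.
 \end{aligned}
\end{equation}
The gap between these bounds forces the order to have a simple structure.

\begin{lem}\label{lem:split}
Every $J\subset\{1,\dots,k\}$ with $|J|\ge2$ has a splitting $J=J'\sqcup J''$
into nonempty sets, of one of two types.
\begin{enumerate}
\item[(S)] We have $i\prec j$ for all $i\in J'$ and $j\in J''$.
\item[(P)] No element of $J'$ is comparable to an element of $J''$. Moreover
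there are $i_0\in J'$ and $\rho\ge\delta r$ such that, on $D$,
$|\eta_{ii_0}|\le\rho/2$ for $i\in J'$ and $|\eta_{ji_0}|\ge2\rho$ for
$j\in J''$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that the graph of comparable pairs in $J$ is connected, and let
$d$ be the diameter of $\{x_i\}_{i\in J}$. By \eqref{eq:gap},
$|\eta_{ij}|\le kC_0\delta d$ for all $i,j\in J$. Hence incomparable pairs have
$r_{ij}\le kC_0^2d/N<d/k$, and the graph of incomparable pairs is disconnected.
An element comparable to two incomparable elements lies on the same side of
both, so the components of this second graph are totally ordered. Taking $J'$
to be the lowest gives (S).

Otherwise let $J'$ be a component of the graph of comparable pairs, and pick
$i_0\in J'$. Let $d$ be the larger of $r$ and the diameter of
$\{x_i\}_{i\in J'}$, and put $\rho=2kC_0\delta d$. The first bound in (P)
follows as before. For $j\in J''$ there is $i\in J'$ with $r_{ij}\ge d/2$, so
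$|\eta_{ji_0}|\ge N\delta d/(2C_0)-\rho/2\ge2\rho$.
\end{proof}

For each $D$ we fix successive splittings of $\{1,\dots,k\}$ down to
singletons.

\section{Coordinates in the near region}\label{sec:charts}

Throughout this section we work with one disk $D$.

\subsection{Combining rational maps}
If $q'$ and $q''$ are coprime, the \emph{union} of $p'/q'$ and $p''/q''$ is
defined by $q=q'q''$, $p\equiv p'\bmod q'$ and $p\equiv p''\bmod q''$.

There is also a \emph{product}, which is always defined. For $p/q\in\Rat_m$
there are unique polynomials $\hat p,\hat q$ with $q\hat q+p\hat p=1$ and
$\deg\hat p<m$. Associate to $p/q$ the matrix
\[
 M=\begin{pmatrix}q&-p\\ \hat p&\hat q\end{pmatrix},
\]
and define the product by $M=M'M''$. Multiplying out gives
\begin{equation}\label{eq:product}
 q=q'q''-p'\hat p'',\qquad pq''-qp''=p',\qquad\hat pq'-q\hat p'=\hat p''.
\end{equation}

For $(b,Y)\in\C^k\times\C^k$ and each set $J$ in our splittings we define
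$\Phi_J(b,Y)\in\Rat_{|J|}$ recursively. For a singleton it is
$\e^{Y_i}/(\eta-b_i)$. For a splitting of type (S) it is the product of
$\Phi_{J'}$ and $\Phi_{J''}$, and for type (P) it is their union, where this
exists.

We compare $\Phi_J$ with the rational map $\Lambda_J(b,Y)$ whose poles are
$b_i$, $i\in J$, and whose values are
\[
 P_i^J=\e^{Y_i+\ell_i^J(b)},\qquad
 \ell_i^J(b)=\sum_{l\in J,\ l\prec i}\log(b_i-b_l)
 -\sum_{l\in J,\ i\prec l}\log(b_i-b_l).
\]
We omit $J$ when it is $\{1,\dots,k\}$. The matrix
$(\partial\ell^J_i/\partial b_l)$ is symmetric, so adding $\ell^J(b)$ to $Y$
preserves $\sum\de Y_i\wedge\de b_i$.

If $i\prec j$, the splitting which separates $i$ from $j$ has type (S), with
$i\in J'$ and $j\in J''$. For this splitting put
\begin{equation}\label{eq:uv}
 u_i=\frac{P_i^{J'}}{\prod_{l\in J'\setminus i}(b_i-b_l)},\qquad
 v_j=\frac1{P_j^{J''}\prod_{l\in J''\setminus j}(b_j-b_l)},
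\end{equation}
and define
\[
 h_{ij}=u_iv_j,\qquad H_{ij}=\frac{h_{ij}}{b_i-b_j},\qquad
 H=\sum_{i\prec j}H_{ij}.
\]
An index outside $J'\cup J''$ has the same order relation to $i$ as to $j$. It
follows that
\begin{equation}\label{eq:h}
 h_{ij}=-(b_i-b_j)^2\,\frac{P_i}{P_j}
 \prod_{l\ne i,j}\Bigl(\frac{b_i-b_l}{b_j-b_l}\Bigr)^{s_l}
\end{equation}
for some exponents $s_l\in\{-1,0,1\}$.

\begin{lem}\label{lem:normal}
Suppose $|b_l-b_m|>2$ for $l\ne m$, and $h=\max|h_{ij}|$ is small in terms of
$k$. Then $\Phi$ is defined at $(b,Y)$, and $\Phi=\Lambda\circ\Psi$ for a
holomorphic map $\Psi$ with
\begin{equation}\label{eq:Psi}
 \Psi(b,Y)=(b+\partial_YH,\ Y-\partial_bH)+O(h^2).
\end{equation}
The same holds for each $\Phi_J$.
\end{lem}

\begin{proof}
We use induction on $|J|$. Moving $(b,Y)$ by $O(h)$ changes the first
derivatives of each $H_{ij}$ by $O(h^2)$, so the Hamiltonians of successive
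steps add. In type (P) the union of $\Lambda_{J'}$ and $\Lambda_{J''}$ is
$\Lambda_J$. It remains to treat the product of $p'/q'=\Lambda_{J'}$ and
$p''/q''=\Lambda_{J''}$.

In place of $Y$ use the logarithms $y$ of the values of these two factors. This
is a symplectic change of variables. Below, $i$ and $l$ range over $J'$ and $j$
over $J''$. Put
\[
 u=\frac{p'}{q'}=\sum_i\frac{u_i}{\eta-b_i},\qquad
 v=\frac{\hat p''}{q''}=\sum_j\frac{v_j}{\eta-b_j},\qquad
 G=\sum_{i,j}\frac{u_iv_j}{b_i-b_j}.
\]
We must show that the displacement at this step is generated by $G$.

By \eqref{eq:product}, $q=q'q''(1-uv)$. The residue of $uv$ at any $b_m$ is
$\partial G/\partial y_m$. So the roots of $q$ are $\beta_m=b_m+\xi_m$, with
$\xi_m=\partial G/\partial y_m+O(h^2)$.

Again by \eqref{eq:product}, $p(\beta_i)=p'(\beta_i)/q''(\beta_i)$. Hence the
change $\Delta y_i$ is given by
\[
 \e^{\Delta y_i}=\frac{p'(\beta_i)}{p'(b_i)}
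 \prod_j\frac{\beta_i-\beta_j}{\beta_i-b_j}.
\]
Let $u^{(i)}=u-u_i/(\eta-b_i)$. At $\beta_i$ the equation $q=0$ reads
$\xi_i(1-u^{(i)}v)=u_iv$, and this gives
\[
 \frac{p'(\beta_i)}{p'(b_i)}
 =\frac1{1-u^{(i)}(\beta_i)v(\beta_i)}\prod_{l\ne i}\frac{\beta_i-b_l}{b_i-b_l}.
\]
Since $u^{(i)}v=O(h)$ near $b_i$, we obtain, up to $O(h^2)$,
\begin{align*}
 \Delta y_i&=\sum_{l\ne i}\frac{\xi_i}{b_i-b_l}+u^{(i)}(b_i)v(b_i)
 -\sum_j\frac{\xi_j}{b_i-b_j}\\
 &=\sum_{l\ne i}\frac{u_iv(b_i)+u_lv(b_l)}{b_i-b_l}
 +\sum_j\frac{u_iv_j}{(b_i-b_j)^2}.
\end{align*}
The last expression is $-\partial G/\partial b_i$, because
$G=\sum_lu_lv(b_l)$ and
$u_l=\e^{y_l}/\prod_{m\in J'\setminus l}(b_l-b_m)$. For $j\in J''$ we repeat
the argument with the third identity in \eqref{eq:product}. This exchanges $u$
and $v$ and reverses the signs of both $y$ and $G$, so
$\Delta y_j=-\partial G/\partial b_j+O(h^2)$.
\end{proof}

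\subsection{Exponential bounds}
Define $Y^0$ by $p_i^0=\e^{Y_i^0+\ell_i(\eta)}$, where
$\eta=(\eta_1,\dots,\eta_k)$. By \eqref{eq:model} and \eqref{eq:etaij}, the
functions $p_i^0$ and $\e^{\ell_i(\eta)}$ have the same divisor in $D$. So
$Y^0$ can be chosen holomorphic on all of $D$. We say that $(b,Y)$ is
\emph{near the model} at $\zeta$ if each component is within $10/\kappa$ of the
corresponding component of $(\eta(\zeta),Y^0(\zeta))$.

\begin{lem}\label{lem:small}
If $(b,Y)$ is near the model at a point of $D\cap\PP_*$, then
\[
 h_{ij}=O\bigl(\e^{-(1-\eps)r_{ij}}|\e^{\I\theta_{ij}}|\bigr).
\]
In particular Lemma~\ref{lem:normal} applies, with $h=O(E)$.
\end{lem}

\begin{proof}
On $D\cap\PP_*$ the quantities $|b_l-b_m|/r_{lm}$, $|\chi_{lm}|$ and
$|P_l/p_l^0|$ are bounded above and below. By \eqref{eq:etaij},
$\e^{t_{ij}-\bar z_{ij}\zeta}=O(\e^{-(1-4\delta)r_{ij}})$. Also $r_{il}/r_{jl}$
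and its inverse are at most $1+r_{ij}/r$. So \eqref{eq:h} gives
$h_{ij}=O(r_{ij}^k\e^{-(1-4\delta)r_{ij}}|\e^{\I\theta_{ij}}|)$, and
$4\delta_0<\eps$.
\end{proof}

\subsection{Extension over the disk}
The poles of our rational maps collide inside $D$. The next lemma says that the
coordinates $(b,Y)$ remain valid there.

\begin{lem}\label{lem:extend}
Let $(b,Y)$ be holomorphic and near the model on the annulus $D\cap\far$. Then
$\Phi(b,Y)$ extends to a holomorphic map $D\to\Rat_k$ if and only if $(b,Y)$
extends holomorphically to $D$.
\end{lem}

\begin{proof}
For a singleton this is clear. So it suffices to show, for each splitting, that
$p/q=\Phi_J$ extends if and only if $p'/q'=\Phi_{J'}$ and $p''/q''=\Phi_{J''}$
both do.

\emph{Type \textup{(S)}.} If the factors extend, so does their product.
Conversely suppose $p/q$ extends, and let $m=|J''|$. By \eqref{eq:product},
\[
 \frac pq-\frac{p''}{q''}=\frac{p'}{qq''}=O(\eta^{-2m-1}).
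\]
Thus the coefficients $c_0,\dots,c_{2m-1}$ of $p''/q''=\sum c_n\eta^{-n-1}$
extend to $D$. These coefficients identify $\Rat_m$ with the set where the
Hankel determinant $\det(c_{a+b})_{0\le a,b<m}$ is nonzero, and that
determinant is, up to sign, the product of the values of $p''/q''$. On the
annulus, Lemma~\ref{lem:normal} shows that this product is
$\pm\exp\sum_{j\in J''}\hat Y_j$, where $(\hat b,\hat Y)=\Psi_{J''}(b,Y)$. It
has winding number zero, so it has no zeros in $D$. Hence $p''/q''$ extends,
and then so does $M'=M(M'')^{-1}$.

\emph{Type \textup{(P)}.} Let $I$ be one of $J,J',J''$, and suppose the
denominator $q_I$ of $\Phi_I$ extends. Let $\xi$ be a constant with
$|\eta_{i_0}+\xi-\eta_l|\ge\rho/2$ on $D$ for all $l\in I$. On the annulus the
roots of $q_I$ are within $O(1)$ of the $\eta_l$, and $\rho$ is large. So
\[
 \left|\frac{q_I(\zeta,\eta_{i_0}+\xi)}{\prod_{l\in I}(\eta_{i_0}+\xi-\eta_l)}-1\right|
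 \le\frac12
\]
there, and by the maximum principle on all of $D$.

If both factors extend, it follows that over $D$ the roots of $q'$ lie inside
the circle $|\eta-\eta_{i_0}|=\rho$ and those of $q''$ lie outside it. So their
union is defined on $D$. If $p/q$ extends, Rouch\'e's theorem shows that $q$
has $|J'|$ roots inside this circle and none on it. So $q'$ and $q''$ extend,
as do the remainders $p',p''$ of $p$ modulo them, which stay coprime to
$q',q''$.
\end{proof}

\section{Estimates for the twistor lines}\label{sec:lines}

We say that a section of $\cZ$ has \emph{deviation} $(\alpha,\gamma)$ if over
$\far$ its poles and values are
\begin{equation}\label{eq:outer}
 \beta_i=\eta_i+\zeta\alpha_i,\qquad p_i=p_i^0\e^{\gamma_i},
\end{equation}
where $\alpha,\gamma:\far\to\C^k$ are bounded and holomorphic, and
\begin{equation}\label{eq:norm}
 \gamma(0)=0,\qquad\gamma(\infty)=\alpha(\infty).
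\end{equation}
By \eqref{eq:glue}, such a section agrees with the model line at $0$ and
$\infty$.

\begin{thm}\label{thm:lines}
For $(x,\theta)\in\cU(\kappa,R)$, the twistor line of $\iota(x,\theta)$ has
deviation $O(\e^{-(1-\eps)r})$.
\end{thm}

In particular the spectral curve of $\iota(x,\theta)$ is close to the union of
the curves $\eta=\eta_i(\zeta)$, which justifies calling the $x_i$ the
positions of the particles. We first construct a section with small deviation,
and then show that it is a twistor line.

\subsection{Construction of a section}

\begin{lem}\label{lem:section}
For complex parameters as in \S\ref{sec:disks}, there is exactly one section
$s$ of $\cZ$ with deviation of sup norm at most $\frac12$. Over each disk it
has the form $\Phi(\eta+\zeta\alpha^D,Y^0+\gamma^D)$. The functions
$\alpha,\gamma,\alpha^D,\gamma^D$ are $O(E)$, and they depend holomorphically
on $\zeta$ and on the parameters.
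\end{lem}

\begin{proof}
Consider the Banach space of bounded holomorphic functions $(\alpha,\gamma)$ on
$\far$ satisfying \eqref{eq:norm}, together with bounded holomorphic
$(\alpha^D,\gamma^D)$ on each $D$. The map taking such data to their
differences $(\alpha-\alpha^D,\gamma-\gamma^D)$ on the annuli is an isomorphism
onto the bounded holomorphic functions there, and its inverse is uniformly
bounded. Indeed, Laurent decomposition solves for the data up to additive
constants, and \eqref{eq:norm} fixes the constants.

Write $(B,\Gamma)$ for $\Psi-\mathrm{id}$ evaluated at
$(\eta+\zeta\alpha^D,Y^0+\gamma^D)$. By Lemmas~\ref{lem:normal} and
\ref{lem:extend}, data in the unit ball define a section provided that, on each
annulus,
\begin{equation}\label{eq:jump}
 \alpha-\alpha^D=B/\zeta,\qquad
 \gamma-\gamma^D=\Gamma+\ell(\eta+\zeta\alpha)-\ell(\eta).
\end{equation}
By Lemma~\ref{lem:small} and Cauchy's estimates, the right sides are $O(E)$ at
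the origin and have Lipschitz constant $O(E+1/r)$ on the unit ball. The
contraction principle gives a unique solution in that ball. It is $O(E)$ and
holomorphic in the parameters.

Conversely, suppose a section has deviation at most $\frac12$. Near the model
$\Psi$ is $C^1$-close to the identity, so it can be inverted. On each annulus
the section is therefore $\Phi(\eta+\zeta\alpha^D,Y^0+\gamma^D)$, with
$(\alpha^D,\gamma^D)$ of norm at most $1$ and satisfying \eqref{eq:jump}. By
Lemma~\ref{lem:extend} these functions extend to $D$, and by the maximum
principle they keep the same bound. So the section is the one just constructed.
\end{proof}

\subsection{Identification with a twistor line}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Take real parameters. By Lemmas~\ref{lem:normal} and \ref{lem:small}, the
description \eqref{eq:outer} of $s$ persists on $\PP_*$, with
$\alpha,\gamma=O(E)$. Uniqueness then shows that $s$ is independent of the
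choice of disks, and so is continuous on $\cU(\kappa,R)$. It also shows that
$s$ is real, since the image of $s$ under \eqref{eq:real} has deviation
$(\bar\alpha,\bar\alpha-\bar\gamma)$ evaluated at $-1/\bar\zeta$.

The set where $s$ is a twistor line is closed, by continuity. It is also open:
nearby twistor lines agree with their model lines at $0$ and, by reality, at
$\infty$, and they have small deviation. Moreover $\cU(\kappa,R)$ is connected,
as one sees by dilating a configuration, shrinking the $t_i$ to zero, and then
moving the $z_i$ in the plane. So it suffices to find one point where $s$ is a
twistor line.

\textbf{Charge two.} Let $x_1=-x_2=(r/2,0)$ with $r$ large, and $\theta=0$.
Then $A=\{1,-1\}$, $\eta_1+\eta_2=0$ and $p_1^0p_2^0=1$. The sum
$\beta_1+\beta_2$ is a polynomial, so $\alpha_1+\alpha_2$ is constant. By
\eqref{eq:glue} the resultant $p_1p_2$ is then holomorphic on $\PP^1$, hence
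constant. Now \eqref{eq:norm} gives $\beta_2=-\beta_1$ and $p_1p_2=1$.

The curve $S$ of $s$ is therefore $\eta^2=Q(\zeta)$, for a quartic $Q$ whose
zeros come in antipodal pairs. On the circle about $\zeta=1$ in the annulus,
$p_1$ has the same winding number as $p_1^0$, namely $-1$. If $Q$ were a
square, $p_1$ would be a nowhere vanishing entire function, which is
impossible. So $S$ is a smooth curve of genus one.

The real numbers $\tau$ for which $L^\tau|_S$ is trivial form a closed subgroup
containing $1$. If this subgroup met $(0,1)$ it would contain $1/n$ for some
$n\ge2$. Then $p$ would be an $n$-th power, again contradicting the winding
number. Since $L^\tau|_S$ has degree zero, it has no nonzero sections for
$0<\tau<1$. By \S\ref{sec:spectral}(a), $s$ is a twistor line.

\textbf{Charge $k$.} Keep $S$ and $p$ from the previous step, and consider a
twistor line with the spectral curve \eqref{eq:ES}. For $m>0$, pull back its
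section of $L$ to $S$ by $(\zeta,\eta)\mapsto(\zeta,m\eta)$. The result
trivializes $L^m$, so it equals $c_mp^m$ for a constant $c_m$. If $m=0$ occurs,
the section is a constant $c_0$ on that component. Over a zero of $Q$ all the
components meet, and $p=\pm1$ there. The integers $m$ have the same parity, so
all $c_m$ equal one constant $c$. Reality gives $|c|=1$.

Over $\far$ this twistor line thus has poles $m\beta_1$ and values $cp_1^m$,
for all $m$ in \eqref{eq:ES}. On the other hand, by \eqref{eq:model}, the model
line with positions $mx_1$ and all phases equal to $\arg c$ has poles $m\eta_1$
and values $c(p_1^0)^m$. The same disks serve for both charges, so the
deviation is $(m\alpha_1,m\gamma_1)=O(E)$. By Lemma~\ref{lem:section} the
twistor line is $s$.
\end{proof}

\section{Exactness}\label{sec:exact}

By \eqref{eq:lambda}, Lemma~\ref{lem:model} and Theorem~\ref{thm:lines},
\begin{equation}\label{eq:diff}
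 \omega-\omega^\GM=\frac\I2\,\de(\lambda-\lambda^0),\qquad
 \lambda-\lambda^0=\gamma'(0)\cdot\de z-\alpha(0)\cdot\de w.
\end{equation}
Lemma~\ref{lem:section} continues these forms to complex parameters, where they
are $O(E)$. We now compute them up to $O(E^2)$.

For $i\ne j$ let $D$ be the disk containing $a_{ij}$, and let $C_D$ be a
positively oriented circle in $D\cap\far$ about its center. Define
\[
 F_{ij}=\frac1{2\pi\I}\oint_{C_D}H_{ij}(\eta,Y^0)\,\frac{\de\zeta}{\zeta^2},
 \qquad F=\sum_{i\ne j}F_{ij}.
\]

\begin{lem}\label{lem:exact}
We have $\lambda-\lambda^0=\partial F+O(E^2)$.
\end{lem}

\begin{proof}
Let $X$ be $\partial/\partial z_l$ or $\partial/\partial w_l$, in the
coordinates $(z,\bar z,w,\bar w)$. By \eqref{eq:dw} and \eqref{eq:model},
$X\eta$ and $XY^0$ are bounded on the annuli. Define holomorphic functions on
$\far$ and on $D$ by
\[
 \sigma=\gamma\cdot X\eta-\zeta\alpha\cdot Xy^0,\qquad
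 \sigma^D=\gamma^D\cdot X\eta-\zeta\alpha^D\cdot XY^0.
\]
At $\zeta=0$ the form $\sigma\,\de\zeta/\zeta^2$ has a simple pole, with
residue $(\lambda-\lambda^0)(X)$. Near $\infty$, \eqref{eq:glue} gives
\[
 \zeta^{-2}\sigma=(\gamma-\alpha)\cdot X\tilde\eta-\zeta^{-1}\alpha\cdot X\tilde y^0,
\]
where $\tilde\eta=\eta/\zeta^2$ and $\tilde y^0=y^0-\eta/\zeta$. By
\eqref{eq:norm} and \eqref{eq:infty}, both factors in each term vanish at
$\infty$. So $\sigma\,\de\zeta/\zeta^2$ is holomorphic there.

Let $\ell_b$ denote the symmetric matrix $(\partial\ell_i/\partial b_l)$ at
$b=\eta$. Then $Xy^0=XY^0+\ell_bX\eta$. On the annulus, \eqref{eq:jump} and
\eqref{eq:Psi} give
\[
 \zeta\alpha=\zeta\alpha^D+\partial_YH+O(E^2),\qquad
 \gamma=\gamma^D-\partial_bH+\ell_b\,\zeta\alpha+O(E^2),
\]
with $H$ evaluated at $(\eta,Y^0)$. When we substitute these into $\sigma$, the
two terms containing $\ell_b$ cancel, and we find
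\[
 \sigma=\sigma^D-X\bigl(H(\eta,Y^0)\bigr)+O(E^2).
\]
The integral of $\sigma^D\de\zeta/\zeta^2$ over $C_D$ vanishes. By the residue
theorem outside the circles,
\[
 (\lambda-\lambda^0)(X)
 =-\sum_D\frac1{2\pi\I}\oint_{C_D}\sigma\,\frac{\de\zeta}{\zeta^2}
 =XF+O(E^2).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:residue}
If there is no $l$ with $i\prec l\prec j$ in the disk containing $a_{ij}$, then
$F_{ij}=-K_{ij}$.
\end{lem}

\begin{proof}
Under this hypothesis $i$ is maximal in $J'$ and $j$ is minimal in $J''$. So,
after cancellation, the denominators in \eqref{eq:uv} involve only incomparable
pairs. By \eqref{eq:gap}, the only singularity of $H_{ij}(\eta,Y^0)$ in $D$ is
then a simple pole at $a=a_{ij}$.

The hypothesis also excludes a particle between $x_i$ and $x_j$, so both sides
are analytic. We may thus assume that the parameters are real and that no three
particles are collinear. Then $\eta_{il}(a)=\eta_{jl}(a)\ne0$, and \eqref{eq:h}
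and \eqref{eq:etaij} give
\begin{equation}\label{eq:res}
 -F_{ij}=\e^{-r_{ij}+\I\theta_{ij}}
 \Bigl(\Res_{\zeta=a}\frac{\eta_{ij}\chi_{ij}^2}{\zeta^2}\Bigr)
 \prod_{l\ne i,j}\frac{\chi_{il}(a)}{\chi_{jl}(a)}.
\end{equation}
Since $z_{ij}/a=r_{ij}-t_{ij}$ and $|a|^2=(r_{ij}+t_{ij})/(r_{ij}-t_{ij})$, the
residue is
\[
 -\frac{z_{ij}}a\,\frac{(1+|a|^2)^3}{|a|^2}=-\frac{8r_{ij}^3}{|z_{ij}|^2}.
\]

Now fix $l$. For $m=i,j$ put $n_m=1+\bar aa_{ml}$ and $T_m=(a_{ml}-a)/n_m$, so
that
\[
 \chi_{ml}(a)=\frac{a_{ml}}{|a_{ml}|}\,\frac{\bar n_m}{n_mT_m}.
\]
Here $T_m$ is the image of $a_{ml}$ under a rotation of the sphere taking $a$
to $0$. The vectors $x_{il}$ and $x_{jl}$ have the same component orthogonal to
$x_{ij}$, so $T_i$ and $T_j$ have the same argument. If $\psi_i,\psi_j$ are the
angles of the triangle $x_ix_jx_l$ at $x_i,x_j$, then $|T_i|=\tan(\psi_i/2)$
and $|T_j|=\cot(\psi_j/2)$. Hence
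\[
 \frac{T_j}{T_i}=\cot\frac{\psi_i}2\cot\frac{\psi_j}2
 =\frac{r_{il}+r_{jl}+r_{ij}}{r_{il}+r_{jl}-r_{ij}}.
\]
Finally, the identity
$\bar n_in_j(1+\bar T_iT_j)=(1+|a|^2)(1+\bar a_{il}a_{jl})$ shows that
$\bar n_in_j$ has the same argument as $1+\bar a_{il}a_{jl}$. So the product in
\eqref{eq:res} equals $W_{ij}\e^{\I(\Theta_{ij}-\theta_{ij})}$.
\end{proof}

\section{Exponential asymptotics}\label{sec:final}

Combining \eqref{eq:diff} with Lemma~\ref{lem:exact} and Cauchy's estimates, we
have
\begin{equation}\label{eq:expansion}
 \omega-\omega^\GM=-\frac\I2\sum_{i\ne j}\partial\bar\partial F_{ij}+O(E^2),
\end{equation}
together with all derivatives. The results of \S\ref{sec:estimate} follow from
this by choosing $\eps$, $\delta_0$ and $\im\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eps$ with $(1-\eps)\mu\ge\nu$. For real $\theta$ the error in
\eqref{eq:expansion} is then $O(\e^{-\nu r})$. By Lemma~\ref{lem:small}, so are
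the terms with $r_{ij}>\mu r$ and their derivatives.

If $i\prec l\prec j$, the angle between $x_{il}$ and $x_{lj}$ is at most
$4\delta_0$, so $r_{ij}\ge2r\cos2\delta_0$. For small $\delta_0$ this exceeds
$\mu r$. Lemma~\ref{lem:residue} therefore applies to all the remaining terms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Take $\mu=\frac32$ and $\nu=\frac54$, and consider a pair with
$r_{ij}\le\mu r$. In each triangle $x_ix_jx_l$ the angle at $x_l$ is bounded
away from $\pi$, and the corresponding factor of $W_{ij}$ lies in $[1,7]$. Thus
$K_{ij}$ is the product of $\e^{f}$, where $f=-r_{ij}+\I\theta_{ij}$, and an
amplitude of size comparable to $r_{ij}$ whose logarithmic derivatives are
$O(1/r)$. It follows that
\[
 \partial\bar\partial(K_{ij}+K_{ji})
 =K_{ij}\,\partial f\wedge\bar\partial f
 +\bar K_{ij}\,\partial\bar f\wedge\bar\partial\bar f+O(\e^{-r}).
\]
By \eqref{eq:dw}, with $w_{ij}=w_i-w_j$ and up to $O(1/r)$,
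\[
 \partial f=\frac{-\bar z_{ij}\,\de z_{ij}+(r_{ij}-t_{ij})\,\de w_{ij}}{2r_{ij}},\qquad
 \partial\bar f=\frac{-\bar z_{ij}\,\de z_{ij}-(r_{ij}+t_{ij})\,\de w_{ij}}{2r_{ij}}.
\]
These two expressions are orthogonal, and their norms are bounded above and
below. So the pair contributes a term of size comparable to
$r_{ij}\e^{-r_{ij}}$. This proves the upper bound for $|g-g^\GM|$. For the
lower bound take $r_{ij}=r$, and look at the components with holomorphic index
in $\{z_i,w_i\}$ and antiholomorphic index in $\{\bar z_j,\bar w_j\}$. Other
pairs contribute only $O(\e^{-r})$ to these.

The first derivatives of the coefficients of $g^\GM$ are $O(r^{-2})$. By the
formula for the curvature of a K\"ahler metric, the difference of the curvature
tensors is therefore
$-\partial_a\partial_{\bar b}\partial_c\partial_{\bar d}\sum K_{ij}+O(\e^{-r})$.
The same argument applies to it, with each of the four covectors replaced by
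its tensor square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
The disks do not depend on $\theta$, and the condition that $E$ be small is
convex in $\im\theta$. So we may compute Fourier coefficients on any torus
$\im\theta=-\phi$ where this condition holds. If a form is bounded by $C$ on
that torus, its $n$-th coefficient is bounded by $C\e^{-n\cdot\phi}$.

\textbf{Part (i).} If $|\phi_i-\phi_j|\le(1-2\eps)r_{ij}$ for all $i,j$, then
$E\le\e^{-\eps r}$ and $\omega-\omega^\GM$ is bounded. Optimizing over $\phi$
gives $|\omega_n|\le C\e^{-(1-2\eps)\|n\|_x}$. Now replace $\eps$ by $\eps/2$.

\textbf{Part (ii).} By hypothesis $a_{il}\ne a_{lj}$ for every $l\neq i,j$. So
for small $\delta_0$ Lemma~\ref{lem:residue} gives $F_{ij}=-K_{ij}$ along the
whole ray. Each $F_{lm}$ is $\e^{\I\theta_{lm}}$ times a function of $x$. It
remains to bound the coefficient of $\e^{\I\theta_{ij}}$ in the error term of
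\eqref{eq:expansion}.

Let $\Delta>0$ be the least of $r$ and the numbers $r_{il}+r_{lj}-r_{ij}$ for
$l\ne i,j$. Put $\tau=\Delta/(2k)$, and choose $\eps$ with
$\eps r_{ij}\le\tau/2$. This choice is independent of $s$. Give the edge
$\{l,m\}$ of the complete graph the positive length
$d_{lm}=(1-\eps)r_{lm}-\tau$. A simple path from $i$ to $j$ with more than one
edge has length at least
\[
 (1-\eps)(r_{ij}+\Delta)-(k-1)\tau>d_{ij}.
\]
Let $\phi_l$ be the distance from $l$ to $j$ in this graph. Then
$\phi_i-\phi_j=d_{ij}$, and $|\phi_l-\phi_m|\le d_{lm}$ gives $E\le\e^{-\tau}$.
The coefficient in question is therefore
\[
 O(\e^{-2\tau-d_{ij}})=O(\e^{-r_{ij}-\tau/2}),
\]
which proves (ii) with $c=\tau/(2r_{ij})$.
\end{proof}

\end{document}
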